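\documentclass[11pt]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbf F}
\newcommand{\algA}{\mathbf A}
\newcommand{\algB}{\mathbf B}
\newcommand{\algR}{\mathbf R}
\newcommand{\clodC}{\mathcal C}
\newcommand{\clodO}{\mathcal O}
\newcommand{\flag}{\mathcal W}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Id}{Id}

\title{Clonoids over vector spaces via cancellation of flags}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fioravanti, Kompatscher and Rossi proved that the operations from a
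$k$-dimensional vector space over a field of order $q$ to a module, over a ring
in which $q$ is invertible, are uniformly generated by their $k$-ary minors. We
give a short proof that uses only the extension of bases. For every arity we
write down the generating formula as an alternating sum of averages, indexed by
flags of subspaces. It holds because, at any given argument, the flags cancel
in pairs. The same formula proves Kov\'acs' theorem that the rank ideals in the
monoid algebra of square matrices over a finite field have an identity element.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{clonoid} from an algebra $\algA$ to an algebra $\algB$ is a set of
operations $A^m\to B$, of varying arity $m$, that is stable under substituting
term operations of $\algA$ for the variables and under applying term operations
of $\algB$ to the values. The name goes back to Aichinger and Mayr~\cite{AM}.
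For finite algebras, a natural way to show that there are only finitely many
clonoids is to bound the arity of their generators.

Several such bounds are known for modules of coprime order.
Fioravanti~\cite{Fi} treated one-dimensional vector spaces, and Mayr and
Wynne~\cite{MW} treated modules $\algA$ whose submodule lattice is distributive.
Fioravanti, Kompatscher and Rossi then settled the case $\algA=\F^k$, for a
field $\F$ of finite order $q$. Their main theorem \cite[Section~4.3]{FKR} says
that, if $q$ is invertible in the ring of scalars of $\algB$, then for each $m$
a single formula
\begin{equation}\label{eq:goal}
f(X)=\sum_{M\in F^{m\times m},\ \rk(M)\le k}\alpha_M\,f(MX)
\end{equation}
is valid for all $f\colon F^{m\times k}\to B$ and all $X\in F^{m\times k}$.
Their proof reduces to $m=k+1$, and then, by induction on the rank, to functions
supported on one matrix. That case is solved by counting incidences in a family
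of affine spaces defined by special rank factorizations.

The theorem has an older counterpart in semigroup theory, which is not mentioned
in~\cite{FKR}. Kov\'acs~\cite{Ko} proved that, over a commutative ring in which
$q$ is invertible, the matrices of rank at most $k$ span an ideal of the monoid
algebra of $F^{m\times m}$ that has an identity element. Over $\Z[1/q]$, the
coefficients of this element satisfy \eqref{eq:goal}, as one sees by padding $X$
with zero columns. So proofs of Kov\'acs' theorem also have to be taken into
account. His own proof searches for the identity among the combinations of
so-called semi-idempotent matrices. Okni\'nski and Putcha~\cite{OP} obtained the
complex case from Harish-Chandra theory. The simplest earlier proof known to us
is Steinberg's~\cite{St}, for coefficients in a field: he uses additive
characters to show that the monoid algebra is a Frobenius algebra, and deduces
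the theorem from this. Harman, Snowden and Zelingher~\cite{HSZ} found a closed
formula for the identity by enumerating semi-idempotent extensions of partial
linear maps. Finally, Kuhn~\cite{Ku} recast the theorem in terms of functor
categories. According to~\cite{DG}, Gaujal's thesis contains a functorial proof
of Kuhn's version; we have not consulted it.

In this paper we prove \eqref{eq:goal} directly, for all $m$, $k$ and $\algB$ at
once. To a flag $F^m=W_0>W_1>\dots>W_r$ we attach the average of $f(MX)$ over
all matrices $M$ that map each member into the next one and fix the last one
pointwise. If $H$ is the column space of $X$, then this average does not change
when we insert $W_i\cap H$ after the last member $W_i$ that is not contained in
$H$. Hence the alternating sum of the averages is zero, and this equation is
\eqref{eq:goal}. The complete argument consists of Lemmas~\ref{lem:restrict}
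and~\ref{lem:pairing}. It needs no characters, no structure theory of algebras,
no enumeration, and no induction on arity or rank.

Cancelling chains by inserting or deleting one member is a standard device, which
we borrow from the theory of subgroup complexes; see Quillen's conical
contractions~\cite{Qu} and Kn\"orr and Robinson~\cite{KR}. The matrices we
average over are semi-idempotent, as in \cite{Ko,HSZ}. What appears to be new is
their grouping by flags, which makes the cancellation possible.

\subsection*{Organization of the paper}
Section~\ref{sec:background} fixes notation, and Section~\ref{sec:uniform}
recalls uniform generation. Section~\ref{sec:main} contains the proof of the main
result, Theorem~\ref{thm:main}, followed by its consequences. In
Section~\ref{sec:lower} we check that the arity $k$ cannot be lowered.
Section~\ref{sec:conclusion} comments on the scope of the method. None of our
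proofs depends on a cited result.

\section{Background}\label{sec:background}

\subsection{Modules and vector spaces}
Throughout, $\F$ is a finite field of order $q$ with universe $F$, $\algR$ is a
unital ring (not necessarily commutative) in which $q$ is invertible, and $\algB$
is a left $\algR$-module (not necessarily finite). Elements of $\Z[1/q]$ act on
$\algB$ through $\algR$. In particular, a $B$-valued function can be averaged
over any set whose size is a power of $q$.

As in \cite{FKR}, an $m$-tuple of elements of the vector space $\F^k$ is written
as a matrix $X\in F^{m\times k}$, with one row for each entry. An $n$-tuple of
$m$-ary term operations of $\F^k$ is then a map $X\mapsto NX$ with
$N\in F^{n\times m}$. A matrix $M\in F^{m\times m}$ has rank at most $n$ if and
only if $M=PN$ for some $P\in F^{m\times n}$ and $N\in F^{n\times m}$.

\subsection{Clonoids}
Let $\clodO_{\F^k,\algB}$ be the set of all functions $F^{m\times k}\to B$ with
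$m\geq1$. For a subset $\clodC$, let $\clodC^{(m)}$ be its $m$-ary part. In our
setting the definition of a (non-empty) clonoid takes the following form.

\begin{definition}
A set $\clodC\subseteq\clodO_{\F^k,\algB}$ is a \emph{clonoid from $\F^k$ to
$\algB$} if every $\clodC^{(m)}$ is an $\algR$-module under the pointwise
operations, and if $X\mapsto f(NX)$ belongs to $\clodC^{(m)}$ whenever
$f\in\clodC^{(n)}$ and $N\in F^{n\times m}$.
\end{definition}

\section{Uniform generation}\label{sec:uniform}

The next notion comes from \cite{MW} and \cite[Section~3]{FKR}. We spell it out
for the algebras at hand.

\begin{definition}
The set $\clodO_{\F^k,\algB}$ is \emph{uniformly generated by $n$-ary
$(\F^k,\algB)$-minors} if for every $m\ge1$ there are coefficients
$\alpha_M\in R$, indexed by the matrices $M\in F^{m\times m}$ of rank at most
$n$, such that
\[
f(X)=\sum_{\rk(M)\le n}\alpha_M f(MX)
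\qquad\text{for all } f\colon F^{m\times k}\to B \text{ and } X\in F^{m\times k}.
\]
\end{definition}

For $m\le n$ one can use $M=\Id_m$ alone, so only the arities $m>n$ matter.

\section{The main result}\label{sec:main}

In Subsections~\ref{sec:averages} and~\ref{sec:cancel} we fix integers
$m>k\ge0$. We write $V=F^m$ for the space of column vectors, and we identify
$m\times m$ matrices with linear maps $V\to V$.

\subsection{The matrices attached to a flag}\label{sec:averages}

\begin{definition}
A \emph{flag} $\flag$ of \emph{length} $\ell(\flag)=r\ge0$ is a strictly
decreasing chain of subspaces $V=W_0>W_1>\dots>W_r$. The last member may or may
not be zero. We put
\[
S(\flag)=\{M\in F^{m\times m}\mid MW_i\subseteq W_{i+1}\text{ for all }i<r,
\text{ and }Mv=v\text{ for all }v\in W_r\}.
\]
The \emph{target} of a vector $v\in V$ is the set
\[
T_\flag(v)=\begin{cases}
\text{the largest member of $\flag$ that does not contain $v$,}
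   &\text{if there is one},\\
\{v\},&\text{otherwise}.
\end{cases}
\]
For a subspace $H\le V$, let $S_H(\flag)$ be the set of linear maps
$\varphi\colon H\to V$ such that $\varphi(v)\in T_\flag(v)$ for all $v\in H$.
\end{definition}

Thus $T_\flag(v)=W_{i+1}$ for $v\in W_i\setminus W_{i+1}$, and $T_\flag(v)=\{v\}$
for $v\in W_r$. In particular, every $M\in S(\flag)$ maps every vector into its
target, so $M|_H\in S_H(\flag)$.

\begin{lemma}\label{lem:restrict}
Let $\flag$ be a flag and $H\le V$. Then $|S(\flag)|$ and $|S_H(\flag)|$ are
powers of $q$, and all maps in $S_H(\flag)$ have the same number of extensions in
$S(\flag)$.
\end{lemma}

\begin{proof}
There is a basis $E$ of $V$ that contains a basis of $H$ and of every $W_i$.
Indeed, start with a basis of $W_r\cap H$ and extend it to $W_r$. Then, for
$i=r-1,\dots,0$, add vectors that extend the chosen basis of $W_{i+1}\cap H$ to
one of $W_i\cap H$. These are independent modulo $W_{i+1}$, so we can go on to
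extend to a basis of $W_i$.

Suppose that a matrix $M$ satisfies $Mb\in T_\flag(b)$ for all $b\in E$. Then $M$
fixes a basis of $W_r$. For $i<r$ it maps a basis of $W_i$ into $W_{i+1}$, since
the target of any vector of $W_i$ is contained in $W_{i+1}$. Hence
$M\in S(\flag)$. So choosing an element of $S(\flag)$ amounts to choosing an
image in $T_\flag(b)$ for each $b\in E$, independently.

It follows that $|S(\flag)|=\prod_{b\in E}|T_\flag(b)|$, and that each
$\varphi\in S_H(\flag)$ has exactly $c=\prod_{b\in E\setminus H}|T_\flag(b)|$
extensions in $S(\flag)$. Every target is a subspace or a singleton, so
$|S(\flag)|$, $c$ and $|S_H(\flag)|=|S(\flag)|/c$ are powers of $q$.
\end{proof}

\subsection{Cancellation}\label{sec:cancel}

Let $\Gamma$ be the set of all flags whose members, apart from $V$, have
dimension at most $k$. It includes the trivial flag $(V)$ of length $0$.

\begin{lemma}\label{lem:pairing}
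Let $H\le V$ with $\dim H\le k$. Then $\Gamma$ can be partitioned into pairs
$\{\flag,\flag'\}$ such that $\ell(\flag')=\ell(\flag)+1$ and
$S_H(\flag)=S_H(\flag')$.
\end{lemma}

\begin{proof}
Given a flag in $\Gamma$, let $W_i$ be its last member that is not contained in
$H$; there is one because $H\ne V$. Put $U=W_i\cap H$. Then $U<W_i$, and all
members after $W_i$ lie in $U$. Delete $U$ if it is a member of the flag, and
otherwise insert it directly after $W_i$. As $\dim U\le k$, the result is again
in $\Gamma$. As $U\le H$, the new flag gives rise to the same $W_i$ and the same
$U$, so repeating the operation restores the old flag. This partitions $\Gamma$
into pairs $\{\flag,\flag'\}$, where $\flag'$ is $\flag$ with $U$ inserted.

It remains to show that $T_\flag(v)=T_{\flag'}(v)$ for every $v\in H$. If
$v\in U$, then the two flags have the same members not containing $v$. If
$v\notin U$, then $v\notin W_i$, so in both flags the largest member not
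containing $v$ is found in the common initial part $W_0>\dots>W_i$. In either
case the targets agree.
\end{proof}

\begin{proposition}\label{prop:formula}
For $M\in F^{m\times m}$ define
\begin{equation}\label{eq:alpha}
\alpha_M=\sum_{\substack{\flag\in\Gamma,\ \ell(\flag)\ge1\\ M\in S(\flag)}}
\frac{(-1)^{\ell(\flag)-1}}{|S(\flag)|}\in\Z[1/q].
\end{equation}
Then, for every $n\ge1$, every $f\colon F^{m\times n}\to B$ and every
$X\in F^{m\times n}$ with $\rk(X)\le k$,
\[
f(X)=\sum_{\rk(M)\le k}\alpha_Mf(MX).
\]
\end{proposition}

\begin{proof}
Let $H$ be the column space of $X$. The product $MX$ is obtained by applying
$\varphi=M|_H$ to each column of $X$, so we may denote it by $\varphi X$. By
Lemma~\ref{lem:restrict},
\[
\frac1{|S(\flag)|}\sum_{M\in S(\flag)}f(MX)
=\frac1{|S_H(\flag)|}\sum_{\varphi\in S_H(\flag)}f(\varphi X).
\]
Hence the two flags in any pair from Lemma~\ref{lem:pairing} give the same
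average. Their lengths have opposite parity, and therefore
\begin{equation}\label{eq:zero}
\sum_{\flag\in\Gamma}\frac{(-1)^{\ell(\flag)}}{|S(\flag)|}
\sum_{M\in S(\flag)}f(MX)=0.
\end{equation}
For the trivial flag we have $S(\flag)=\{\Id_m\}$, so it contributes $f(X)$. For
any other $\flag\in\Gamma$, the matrices in $S(\flag)$ map $V$ into $W_1$ and so
have rank at most $k$. Solving \eqref{eq:zero} for $f(X)$ gives the claim.
\end{proof}

\begin{example}
Let $m=2$ and $k=1$. The non-trivial flags are $V>0$, $V>L$ and $V>L>0$, where
$L$ runs through the lines in $V$. The formula becomes
\[
f(X)=f(0)+\frac1q\sum_L\Bigl(\sum_{P^2=P,\ PV=L}f(PX)
-\sum_{NV\subseteq L,\ NL=0}f(NX)\Bigr).
\]
For $q=2$, the six idempotents of rank one have coefficient $1/2$ and the four
nilpotent matrices have coefficient $-1/2$, in agreement with
\cite[Example~3.2]{Ku}.
\end{example}

\subsection{Summary and consequences}

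We have arrived at the main theorem of \cite{FKR}.

\begin{theorem}\label{thm:main}
Let $\F$ be a finite field, $k\ge1$, and $\algB$ a module over a ring $\algR$ in
which $|F|$ is invertible. Then $\clodO_{\F^k,\algB}$ is uniformly generated by
$k$-ary $(\F^k,\algB)$-minors.
\end{theorem}

\begin{proof}
Arities $m\le k$ are trivial. For $m>k$, apply Proposition~\ref{prop:formula}
with $n=k$; every $X\in F^{m\times k}$ has rank at most $k$.
\end{proof}

The consequences for clonoids follow in the usual way \cite{MW,FKR}.

\begin{corollary}\label{cor:clonoids}
Every clonoid from $\F^k$ to $\algB$ is generated by its $k$-ary part. Moreover,
there are only finitely many clonoids from $\F^k$ to any finite module of order
coprime to $q$.
\end{corollary}

\begin{proof}
Let $\clodC$ be a clonoid and $f\in\clodC^{(m)}$. If $\rk(M)\le k$, write $M=PN$
with $P\in F^{m\times k}$ and $N\in F^{k\times m}$. Then $g(Y)=f(PY)$ defines an
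element of $\clodC^{(k)}$, and $f(MX)=g(NX)$. By Theorem~\ref{thm:main}, $f$ is a
linear combination of such functions, which proves the first claim.

For a finite module of order coprime to $q$, multiplication by $q$ is inverted by
multiplication by an integer. So $q$ becomes invertible once we factor the ring
by the annihilator of the module, which does not change the term operations. By
the first claim, each clonoid is then determined by a subset of the finite set of
$k$-ary functions.
\end{proof}

We also recover Kov\'acs' theorem. The transposition argument below is the one in
\cite[Lemma~3.1]{Ku}.

\begin{corollary}\label{cor:kovacs}
Let $K$ be a commutative ring in which $q$ is invertible, and let $0\le k<m$. In
the monoid algebra $K[F^{m\times m}]$, let $J$ be the ideal spanned by the
matrices of rank at most $k$. Then $e=\sum_{\rk(M)\le k}\alpha_M[M]$, with
$\alpha_M$ as in \eqref{eq:alpha}, is a two-sided identity of $J$.
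\end{corollary}

\begin{proof}
Proposition~\ref{prop:formula}, applied to $B=K[F^{m\times m}]$ and $f(X)=[X]$,
shows that $e$ is a left identity of $J$. Transposition is an anti-automorphism
that preserves $J$, so $e^T$ is a right identity. Thus $e=ee^T=e^T$.
\end{proof}

Since an identity is unique, the numbers \eqref{eq:alpha} coincide with the
coefficients computed in~\cite{HSZ}.

\section{Sharpness of the arity}\label{sec:lower}

That the arity $k$ is optimal is shown in \cite[Section~6]{FKR} by a counting
argument for finite modules. In the coprime case it can also be read off from our
formula.

\begin{proposition}
If $k\ge2$ and $\algB\neq0$, then the clonoid $\clodO_{\F^k,\algB}$ is not
generated by its $(k-1)$-ary part.
\end{proposition}

\begin{proof}
Let $\alpha_M$ be the coefficients \eqref{eq:alpha} for $k\times k$ matrices and
the rank bound $k-1$. Let $g\colon F^{(k-1)\times k}\to B$ and
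$N\in F^{(k-1)\times k}$. Proposition~\ref{prop:formula}, applied to the function
$Y\mapsto g(Y^T)$ and the matrix $N^T$, gives
$g(N)=\sum_{\rk(M)<k}\alpha_M\,g(NM^T)$. In other words, $f(X)=g(NX)$ satisfies
\[
f(\Id_k)=\sum_{\rk(M)<k}\alpha_Mf(M^T).
\]
Every $k$-ary function generated by $(k-1)$-ary ones is a sum of functions of
this form, so it satisfies the same equation. A function that is non-zero only at
$\Id_k$ does not.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

Uniform generation over finite vector spaces, and with it Kov\'acs' theorem,
follows from the single identity \eqref{eq:zero}. Coprimality is needed only to
form the averages. The field structure is used in Lemma~\ref{lem:restrict}, to
find a basis compatible with a flag and with one further subspace. Chains of
submodules over a ring such as $\Z_{p^2}$ need not admit such bases. The argument
therefore does not extend as it stands to the conjecture of \cite{FKR} on
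arbitrary finite modules of coprime order, which we do not address here.

\end{document}
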